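\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{Memory Horizons of Onion Quantum Reservoirs: Sharp Qubit Requirements for Nonlinear Forecasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forecasting corrosion means learning a nonlinear function of an exposure history. Onion quantum reservoir computing (QRC) approaches this task with small parallel reservoirs that have different eigenvalue spectra. Simulations have suggested that extra layers improve accuracy and that mid-circuit measurements shorten memory. We determine how far both effects go. Let every layer have $q$ qubits, of which $k$ are measured at the end of each step, and put $d=2^{2q-k}-1$. Onions with linear readout approximate every function of the last $T$ inputs if and only if $T\le 2d$. Randomly drawn layers without entangling gates attain this horizon. One step beyond it, an explicit polynomial is uncorrelated with every onion. A readout of degree $p$ extends the horizon to exactly $2(d+\dots+d^p)$. For a random target and linear readout, the best $R^2$ falls from one to zero at $T=(1+o(1))d^2/4$. Finally, we count shots. Layers of $\log_2T+O(1)$ qubits approximate Fourier-integrable targets with a shot count linear in $T$. Under a shot-noise assumption, layers with a constant number of qubits fewer need exponentially many shots on a parity task that the same design solves with $O(T)$ shots.
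\end{abstract}

\section{Introduction}

The damage on an exposed metal surface depends on the conditions it has met and on the order in which it met them. A model of degradation must therefore retain many past inputs and combine them nonlinearly. Quantum reservoir computing does this with a fixed driven quantum system and a trained classical readout \cite{FN}. Since large coherent circuits are costly, it is attractive to run many small reservoirs side by side \cite{multiplex}.

Tandon et al.\ \cite{source} developed this idea for aluminum corrosion. Adapting the onion echo state network \cite{OESN}, they placed the eigenvalues of different quantum layers in different rings, using rotation angles or mid-circuit measurements. In their simulations, three layers tended to predict better than one, and five added little. This leaves a design question open: when can more layers replace larger layers?

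Existing theory does not settle it. Universality theorems let the reservoir dimension or the readout degree grow \cite{GO,CNY,MP}, as does the corresponding theorem for classical block-diagonal recurrences \cite{Walker}. Capacity and Volterra-rank bounds \cite{Dambre,KBK} depend on the number of features, which grows with the number of layers. The degree bound of \cite{Xia} concerns qubit-resetting encodings. The memory ceiling of \cite{ceiling} gives the time for which a noisy reservoir can retain an input, but not the functions it can compute. Feedforward approximation schemes \cite{GJ,QELM} are handed the whole input window at once.

We answer the question for layers driven by arbitrary input-dependent channels. Table~\ref{tab:main} gives the three answers, each with matching necessary and sufficient conditions. The work is theoretical, and it reports no simulations or fits to corrosion data.

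\begin{table}[h]
\centering
\caption{Qubits per layer for a window of $T$ inputs, with linear readout and no imposed measurements ($k=0$).}
\label{tab:main}
\begin{tabular}{lll}
\hline
Goal & Qubits & Result\\
\hline
Every target & $\lceil\frac12\log_2(T/2+1)\rceil$ & Theorem~\ref{thm:exact}\\
A random target & $\frac14\log_2T+O(1)$ & Theorem~\ref{thm:typical}\\
Targets \eqref{eq:class}, polynomial shots & $\log_2T+O(1)$ & Theorem~\ref{thm:shots}\\
\hline
\end{tabular}
\end{table}

Several tools are borrowed. Theorem~\ref{thm:exact} rests on the Amitsur--Levitzki identity and the staircase argument for its minimality \cite{AL}. Matrix identities have been used before in identity testing \cite{BW} and as witnesses of bond dimension \cite{NV}. The scale $d^2/4$ in Theorem~\ref{thm:typical} is familiar from trace relations in matrix models \cite{BY,OC}. Theorem~\ref{thm:shots} uses a clock register \cite{Feynman}, the sampling argument of Maurey and Barron \cite{Barron,GJ}, and an information count of the kind used for random access codes \cite{Nayak}.

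\section{Forecasting Problem}

Write $u_1$ for the newest input, $u_2$ for the one before it, and so on. As is usual in capacity analysis \cite{Dambre}, the inputs are independent and uniform on $[0,1]$. A \emph{target of window $T$} is a nonconstant square-integrable function $F(u_1,\dots,u_T)$. A prediction $\hat y$ may depend on the entire history. It is scored by
\[
R^2=1-\E(F-\hat y)^2/\Var F .
\]
Suppose that the available predictions form a linear space containing the constants, with closure $V$ in $L^2$. The supremum of the score is then
\begin{equation}\label{eq:R2}
R^2_{\max}(F)=\|P_V(F-\E F)\|^2/\Var F,
\end{equation}
where $P_V$ is the orthogonal projection. The \emph{horizon} is the largest $T$ for which every target of window $T$ has $R^2_{\max}=1$.

\section{Onion QRC}

A \emph{layer} carries $q$ qubits from one step to the next. On input $u$ it applies a channel $\Phi_u$, which depends measurably on $u$ and does not depend on time. The channel may contain noise, ancillas, measurements and classical control. Anything kept between steps, including classical bits, counts towards $q$. We require the echo state property: the limit
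\[
\rho=\lim_{m\to\infty}\Phi_{u_1}\cdots\Phi_{u_m}(\tau)
\]
exists uniformly in the inputs and does not depend on the state $\tau$.

To model the measurement control of \cite{source}, we require $k$ designated qubits to be measured in the computational basis after the last input-dependent operation of each step. Any later fixed gates can be absorbed into the next step and the readout. The case $k=0$ imposes nothing, and $k=q$ is a classical Markov chain.

Let $P_0=I,P_1,\dots,P_d$ be the Pauli strings that equal $I$ or $Z$ on each measured qubit, ordered so that $P_d=Z_1$. Then
\[
d=2^{2q-k}-1,\qquad \rho=2^{-q}\Big(I+\sum_{i=1}^d x_iP_i\Big).
\]
One step multiplies the vector $(1,x)$ by
\begin{equation}\label{eq:affine}
A(u)=\begin{pmatrix}1&0\\ b(u)&C(u)\end{pmatrix}.
\end{equation}
The eigenvalues of $C(u)$ are the ones arranged in rings in \cite{source}.

An \emph{onion} is any finite collection of such layers, driven by the same inputs and otherwise uncoupled. A \emph{readout of degree $p$} is a polynomial of degree at most $p$ in their expectation values. We write $V_p$ for the closed span of all these readouts at fixed $q$ and $k$.

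Let $E_{ij}$, $0\le i,j\le d$, be the matrix units. The matrix $E_{00}$ is complete depolarization. For $i\ge1$, $j\ge0$ and $|t|\le1$,
\begin{equation}\label{eq:move}
E_{00}+tE_{ij}
\end{equation}
is also a channel: measure $P_j$, obtain $s=\pm1$, and prepare $2^{-q}(I+tsP_i)$. This state is a mixture of products of Pauli eigenstates, so single-qubit operations with classical control suffice. Taking mixtures shows that \eqref{eq:affine} defines a layer whenever the absolute values of the entries of $b(u)$ and $C(u)$ sum to at most $1/2$ for all $u$. Its echo state property follows from contraction in the $\ell^1$ norm.

\section{Models}

\subsection{Ladder layers}

Take distinct indices $\gamma_0=0,\gamma_1,\dots,\gamma_h$ and define
\[
\Lambda_{2i-1}=E_{\gamma_i\gamma_{i-1}},\qquad \Lambda_{2i}=E_{\gamma_i\gamma_i},\qquad 1\le i\le h.
\]
For functions $|g_m|\le1$ and real $z$ with $\sum|z_m|<1$, put
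\begin{equation}\label{eq:ladder}
A_z(u)=E_{00}+\sum_{m=1}^{2h}z_mg_m(u)\Lambda_m .
\end{equation}
Let $y_z$ be coordinate $\gamma_h$ of the limiting vector. It is a uniformly convergent power series in $z$, with one term for each walk from $\gamma_0$ to $\gamma_h$. A walk that has left $\gamma_0$ must use some $\Lambda_m$ at every later step. Exactly one walk uses each $\Lambda_m$ once, namely $\Lambda_1,\dots,\Lambda_{2h}$ in this order during the last $2h$ steps. Hence
\begin{equation}\label{eq:stair}
\frac{\partial^{2h}y_z}{\partial z_1\cdots\partial z_{2h}}\Big|_{z=0}
=\prod_{m=1}^{2h}g_m(u_{2h+1-m}).
\end{equation}
This derivative is a uniform limit of finite differences. It therefore lies in the closed span of the $y_z$ with small $z$.

To place the spectrum in a chosen ring, take $h=d$ and $\gamma_i=i$, and define the \emph{ladder layer}
\begin{equation}\label{eq:ring}
A_\theta(u)=E_{00}+\lambda\sum_{i=1}^dE_{ii}
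+\sum_{m=1}^{2d}z_m\cos(a_mu+a'_m)\Lambda_m .
\end{equation}
Here $\theta=(\lambda,z,a,a')$, $\lambda\ge0$ and $\lambda+\sum|z_m|<1$. The layer idles with probability $\lambda$. With probability $|z_m|$ it applies the channel \eqref{eq:move} for $\Lambda_m$, with $t=\sgn(z_m)\cos(a_mu+a'_m)$. Otherwise it depolarizes.

The cosine is obtained by measuring an ancilla after $R_y(a_mu+a'_m)$. A step thus has constant quantum depth, at most one input-dependent rotation, and no entangling gate. Since $C(u)$ is triangular, its eigenvalues lie within $\max|z_m|$ of $\lambda$.

\subsection{Clocked layers}

The second design has one signal qubit and a measured register that holds $c\in\{0,\dots,T\}$. Unused register values are treated as $0$. Given angle functions $\varphi_1,\dots,\varphi_T$, a step on input $u$ acts as follows.
\begin{itemize}
\item If $c\ge2$, apply $R_y(\varphi_{c-1}(u))$ to the signal and lower $c$ by one.
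\item If $c\le1$, reset the signal to $|0\rangle$ and toss a fair coin. On heads, apply $R_y(\varphi_T(u))$ and set $c=T$. On tails, set $c=0$.
\end{itemize}
For all initial states and inputs, $T$ steps end in $c=0$ with signal $|0\rangle$ with probability at least $2^{-T}$. This gives the echo state property.

The stationary clock is uniform and independent of the inputs. When $c=1$, the signal has been rotated by $\sum_t\varphi_t(u_t)$. Let $X$ be $T+1$ times the outcome of a $Z$ measurement on the signal if $c=1$, and $0$ otherwise. Then
\begin{equation}\label{eq:clock}
\E[X\mid u]=\cos\sum_{t=1}^T\varphi_t(u_t),\qquad \E[X^2\mid u]=T+1 .
\end{equation}
The signal is read just before it is reset, so this layer can run without interruption.

\section{Results}

\subsection{The exact horizon}

\begin{theorem}\label{thm:exact}
Let $h=d+d^2+\dots+d^p$. Onions with readout of degree $p$ have horizon exactly $2h$. Moreover,
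\[
F_*=\Big(u_{2h+1}-\frac12\Big)\prod_{1\le i<j\le2h}(u_j-u_i)
\]
is orthogonal to $V_p$. Every such onion thus has $R^2\le0$ on $F_*$.
\end{theorem}

\begin{proof}
A product of $p$ expectation values is a linear output of the recurrence
$\mathcal A(u)=A^{(1)}(u)\otimes\dots\otimes A^{(p)}(u)$.
Layers may repeat, and lower degrees are included by using $P_0$. Index the coordinates by $\alpha\in\{0,\dots,d\}^p$, and let $\supp\alpha=\{l:\alpha_l\ne0\}$. By \eqref{eq:affine}, $\mathcal A_{\alpha\beta}=0$ unless $\supp\beta\subseteq\supp\alpha$. Call $E_{\alpha\beta}$ \emph{allowed} when this inclusion holds. Each support of size $j$ is shared by $d^j$ indices.

\emph{The obstruction.} The Amitsur--Levitzki theorem \cite{AL} states that
\[
s_{2h}(B_1,\dots,B_{2h})=\sum_{\pi\in S_{2h}}\sgn(\pi)B_{\pi(1)}\cdots B_{\pi(2h)}
\]
vanishes on $h\times h$ matrices. Write an output as
$y=o^\top\mathcal A(u_1)\cdots\mathcal A(u_{2h+1})w$,
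where $w$ depends only on older inputs. Expanding the Vandermonde determinant and using independence gives
\begin{equation}\label{eq:AL}
\E[F_*y]=o^\top s_{2h}(B_1,\dots,B_{2h})\,v,
\end{equation}
where $B_m=\E[u^{m-1}\mathcal A(u)]$ and $v=\E[(u-\frac12)\mathcal A(u)]\,\E w$. Row $0$ of $\mathcal A(u)$ is constant, so $v_0=0$.

By multilinearity, it suffices to treat the case in which each $B_m$ is an allowed unit and $v$ is a basis vector with nonzero index. If every ordering of these units annihilates $v$, there is nothing to prove. Otherwise all their indices lie on one walk, along which the supports are nonempty and nondecreasing. That walk meets at most one support of each size, and hence at most $h$ indices. The units then lie in a copy of the $h\times h$ matrices, so \eqref{eq:AL} vanishes.

\emph{Attainment.} List the indices with support $\{1\}$, then those with support $\{1,2\}$, and so on up to $\{1,\dots,p\}$. Call them $\gamma_1,\dots,\gamma_h$. Every $\Lambda_m$ is then allowed. Take dyadic step functions $|g_m|\le1$ and $\sum|z_m|\le2^{-p}$. We claim that $y_z\in V_p$.

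First, $A_z(u)$ is a mixture of product channels. To see this, fix an allowed unit $E_{\alpha\beta}$ with $\alpha\ne0$. Apply $E_{00}+\frac12s_lE_{\alpha_l\beta_l}$ to each layer $l\in\supp\alpha$, and $E_{00}$ to the others. Average over uniform signs $s_l$ conditioned on their product being $s$. All nonempty proper subproducts of the signs have mean zero. The average is therefore $E_{00}+s2^{-|\supp\alpha|}E_{\alpha\beta}$. Because $\sum|z_m|\le2^{-p}$, mixing these averages with $E_{00}$ gives $A_z(u)$.

The layers share no random bits, but they do share the input. Choose $n$ so large that every $g_m$ depends only on the first $n$ binary digits of $u$. Use the remaining digits to select the product channel from the mixture. This defines $p$ uncoupled layers, each contracting by a factor $1/2$.

Let $y^{(n)}\in V_p$ be coordinate $\gamma_h$ of their tensor product. Let $\mathcal F_n$ be generated by the first $n$ digits of all inputs. The selections at different times are conditionally independent, so $\E[y^{(n)}\mid\mathcal F_n]=y_z$. Both functions are bounded by one. Thus, for every $G\in L^2$,
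\[
|\E[G(y^{(n)}-y_z)]|\le2\,\|G-\E[G\mid\mathcal F_n]\|\to0 .
\]
Every $G\perp V_p$ is therefore orthogonal to $y_z$, which proves the claim.

By \eqref{eq:stair}, $V_p$ contains all products of dyadic step functions of $u_1,\dots,u_{2h}$. Their span is dense in $L^2([0,1]^{2h})$.
\end{proof}

Each imposed measurement roughly halves the linear horizon, and no choice of angles or number of layers restores it. Raising the readout degree extends the horizon without enlarging any layer. Table~\ref{tab:horizon} lists the first values. For example, linear readout covers a 13-step window, the length of the task in \cite{source}, with two-qubit layers but not with one-qubit layers.

\begin{table}[h]
\centering
\caption{Exact horizons from Theorem~\ref{thm:exact}.}
\label{tab:horizon}
\begin{tabular}{lccc}
\hline
 & $q=1$ & $q=2$ & $q=3$\\
\hline
$p=1$, $k=0$ & 6 & 30 & 126\\
$p=1$, $k=1$ & 2 & 14 & 62\\
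$p=1$, $k=q$ (classical) & 2 & 6 & 14\\
$p=2$, $k=0$ & 24 & 480 & 8064\\
\hline
\end{tabular}
\end{table}

The attainment proof uses rapidly varying encodings. For linear readout, ordinary rotation encodings suffice, and they need no tuning.

\begin{corollary}\label{cor:random}
Fix $0\le r<r'\le1$ and a nonempty bounded open box of parameters on which $r<\lambda-\sum|z_m|$ and $\lambda+\sum|z_m|<r'$. Draw ladder layers independently and uniformly from the box, and read only $\langle Z_1\rangle$ from each. All eigenvalues of every $C(u)$ lie in the ring with radii $r$ and $r'$. Almost surely, for every target of window $2d$, the best linear readout of the first $L$ layers has $R^2\to1$ as $L\to\infty$.
\end{corollary}

\begin{proof}
The eigenvalues were located after \eqref{eq:ring}. The recurrence defines an output $y_\theta$ on the connected open set $\Theta=\{|\lambda|+\sum|z_m|<1\}$. Each point of $\Theta$ has a complex neighborhood on which $C(u)$ is a uniform $\ell^1$ contraction. Hence $\theta\mapsto\E[Gy_\theta]$ is real analytic for each $G\in L^2$.

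Almost surely the sampled parameters are dense in the box. If $G$ is orthogonal to all sampled outputs, this analytic function vanishes on the box, and so on $\Theta$. Set $\lambda=0$ and apply \eqref{eq:stair}. Then $G$ is orthogonal to every product of cosines of $u_1,\dots,u_{2d}$, and thus to every target of window $2d$. The increasing spans of the sampled outputs therefore approach every such target.
\end{proof}

A single ring thus attains the whole horizon. The choice of rings may affect the number of layers and the size of the weights, but it cannot extend the horizon.

The obstruction also applies to the feedback circuit of \cite{source} when it is driven by external inputs and read linearly. With $S$ shots per step, its stored estimates of $\langle Z_i\rangle$ form a Markov chain with at most $(S+1)^q$ states. This chain has the form \eqref{eq:affine} with $d=(S+1)^q-1$. The mean features at the newest step are linear in the preceding distribution, with coefficients that depend on $u_1$. They are therefore orthogonal to $F_*(u_2,\dots,u_{2d+2})$.

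\subsection{Typical targets}

The target $F_*$ is special, and most targets remain accessible for much longer windows. Divide $[0,1]$ into $M\ge2$ equal cells. Define a \emph{random target} by assigning independent standard Gaussian values to the $M^T$ cells of $[0,1]^T$.

\begin{theorem}\label{thm:typical}
Fix $0<\epsilon<1$ and use linear readout. As $d\to\infty$, uniformly in $M\ge2$, the mean of $R^2_{\max}$ over random targets tends to $1$ if $T\le(1-\epsilon)d^2/4$. It tends to $0$ if $T\ge(1+\epsilon)d^2/4$.
\end{theorem}

The proof reduces the score to a dimension count. Consider the arrays
\begin{equation}\label{eq:array}
(o^\top C_{w_1}\cdots C_{w_n}v)_{w\in\{0,\dots,M-1\}^n}
\end{equation}
for all real $d\times d$ matrices $C_i$ and vectors $o,v$. Let their span have dimension $f_nM^n$. Fixing the first letter shows that $f_{n+1}\le f_n$.

\begin{lemma}\label{lem:count}
Suppose that $d\to\infty$ and $4n/d^2\to c\in(0,\infty)$. Uniformly in $M\ge2$, we have $f_n\to1$ if $c<1$, and $f_n\to0$ if $c>1$.
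\end{lemma}

\begin{proof}
Put $N=n+1$. Associate to $\pi\in S_N$ the multilinear function $\tr[\pi(X_1\otimes\dots\otimes X_N)]$ of $d\times d$ matrices. By Schur--Weyl duality \cite{Procesi}, the kernel of this map on $\mathbb C[S_N]$ is the sum of the matrix blocks whose partitions $\kappa\vdash N$ have more than $d$ rows.

Tensor with $(\mathbb C^M)^{\otimes n}$ and symmetrize under $S_n$, which acts by conjugation on the first factor and by permutation on the second. This amounts to substituting the $C_i$ for $X_1,\dots,X_n$. In characteristic zero, the new kernel is the symmetrized old kernel. A set $\mathcal P$ of partitions contributes dimension
\[
D(\mathcal P)=\frac1{n!}\sum_{\pi\in S_n}M^{\mathrm{cyc}(\pi)}\sum_{\kappa\in\mathcal P}\chi_\kappa(\pi)^2 ,
\]
where $\chi_\kappa$ is the character of $S_N$ and cycles are counted in $S_n$.

The $N$-cycles give the $M^n$ formal words $\tr(X_NC_{w_1}\cdots C_{w_n})$. Their evaluations span a space of dimension $f_nM^n$. Write $\mathcal P_{\le}$ and $\mathcal P_>$ for the partitions with at most $d$ rows and with more than $d$ rows. Comparing images and kernels gives
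\begin{equation}\label{eq:sandwich}
f_n\le D(\mathcal P_\le)/M^n,\qquad 1-f_n\le D(\mathcal P_>)/M^n .
\end{equation}

Consider a conjugacy class of $S_n$ with $n-j$ cycles, $m$ fixed points and centralizer order $z$. Its contribution to $D(\mathcal P)/M^n$ is $M^{-j}z^{-1}\sum_{\kappa\in\mathcal P}\chi_\kappa^2$. We bound this in two ways.

Column orthogonality gives $\sum_\kappa\chi_\kappa^2=(m+1)z\le Nz$. Also, $\sum_{\kappa\in\mathcal P}\chi_\kappa^2\le N!\,\mathrm{Pl}(\mathcal P)$, where $\mathrm{Pl}(\kappa)=\chi_\kappa(1)^2/N!$ is Plancherel measure. Since $z\ge m!$ and $m\ge n-2j$, we have $N!/z\le N^{2j+1}$.

The number of classes with a given $j$ is at most the number of partitions of $j$, which is at most $e^{3\sqrt j}$. Consequently
\begin{equation}\label{eq:sum}
\frac{D(\mathcal P)}{M^n}\le N\sum_{j\ge0}e^{3\sqrt j}2^{-j}\min\{1,N^{2j}\mathrm{Pl}(\mathcal P)\}.
\end{equation}

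Under $\mathrm{Pl}$, the number of rows is distributed as the length of the longest increasing subsequence of a uniform permutation. For fixed $\delta>0$, it differs from $2\sqrt N$ by more than $\delta\sqrt N$ with probability $e^{-\Omega(\sqrt N)}$. This follows from the limit theorem of \cite{LS,VK} and the concentration inequality of \cite{Talagrand}.

Thus $\mathrm{Pl}(\mathcal P)=e^{-\Omega(\sqrt N)}$ for $\mathcal P=\mathcal P_>$ when $c<1$, and for $\mathcal P=\mathcal P_\le$ when $c>1$. In \eqref{eq:sum}, the terms with $j\le\ln^2N$ then total $e^{O(\ln^3N)-\Omega(\sqrt N)}$. The others total $Ne^{-\Omega(\ln^2N)}$. Both tend to zero, and \eqref{eq:sandwich} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Choose an orthonormal basis $g_0=1,g_1,\dots,g_{M-1}$ of the functions that are constant on cells. For $0\le n<T$ and $1\le j<M$, let $H_{nj}$ be spanned by the products
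$g_{w_1}(u_1)\cdots g_{w_n}(u_n)g_j(u_{n+1})$.
The centered random target is an isotropic Gaussian vector in $H=\bigoplus H_{nj}$, which has dimension $M^T-1$. Let $W_{nj}\subseteq H_{nj}$ consist of the functions whose coefficients lie in the span of \eqref{eq:array}. Put $W=\bigoplus W_{nj}$.

Any output $o^\top x$ is the sum of a function of $u_1,\dots,u_n$ and
$o^\top C(u_1)\cdots C(u_n)\,x(u_{n+1},\dots)$.
Its coefficients in $H_{nj}$ therefore have the form \eqref{eq:array}, with $C_i=\E[g_iC]$ and $v=\E[g_j(u_1)x]$. So the orthogonal complement of $W$ in $H$ is orthogonal to $V_1$.

Conversely, given any $C_i$ and $v$, take $C(u)=s\sum_ig_i(u)C_i$ and $b(u)=\delta g_j(u)v$. For small $s$ and $\delta$ this is a layer. Up to the factor $\delta$, the coefficient of $s^n$ in $o^\top x$ is the element of $W_{nj}$ given by \eqref{eq:array}. Hence $W\subseteq V_1$.

It follows that $P_{V_1}$ agrees with $P_W$ on $H$. By \eqref{eq:R2} and isotropy, the mean score is
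\[
\frac{\dim W}{\dim H}=\frac{M-1}{M^T-1}\sum_{n=0}^{T-1}M^nf_n .
\]
In the first regime this is at least $f_n$ with $n=\lceil(1-\epsilon)d^2/4\rceil$. In the second it is at most $f_n+2^{n-T}$ with $n=\lceil(1+\epsilon/2)d^2/4\rceil$. Lemma~\ref{lem:count} gives both limits.
\end{proof}

\subsection{Finite numbers of shots}

The preceding results allow exact expectation values and unlimited readout weights. We now count shots. Consider targets
\begin{equation}\label{eq:class}
F=c_0+\int\cos\Big(\sum_{t=1}^T\varphi_t(u_t)\Big)\,d\nu(\varphi),
\end{equation}
where $\nu$ is a signed measure of finite total variation $\|\nu\|$. Affine $\varphi_t$ give all Fourier-integrable targets.

Another example is the lagged parity
\[
F_\oplus=\prod_{t=1}^T\varepsilon_t(u_t),
\]
where $\varepsilon_t(u)$ is $-1$ raised to the $t$-th binary digit of $u$. It has $\|\nu\|=1$. The digits may equally be viewed as $T$ independent binary sensors.

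A linear prediction from $S$ shots has the form $\hat y=c_0+\sum_{s=1}^S\xi_s$. Here $\xi_s$ is any real function of a measurement outcome from one run of one layer. The runs are independent given the inputs. We say that the \emph{noise fraction} is at least $\eta>0$ if
\[
\E\Var(\xi_s\mid u)\ge\eta\Var\xi_s\quad\text{for all }s.
\]
This condition rules out arbitrarily precise cancellation between noiseless features.

\begin{theorem}\label{thm:shots}
(a) For every target \eqref{eq:class} and every $S\ge1$, there are $S$ clocked layers of $\lceil\log_2(T+1)\rceil+1$ qubits, read with one shot each, such that
\[
\E(F-\hat y)^2\le(T+1)\|\nu\|^2/S .
\]
Their noise fraction is at least $1/2$.

(b) If $q\le\log_2(T/40)$, then every linear prediction of $F_\oplus$ from $S$ shots of $q$-qubit layers, with noise fraction at least $\eta$, has
\[
R^2\le 2^{-T}S/\eta .
\]
\end{theorem}

Part (b) follows from a correlation bound that needs no assumption on noise.

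\begin{lemma}\label{lem:corr}
For any $q$-qubit layer with mean state $\sigma=\E\rho$, and any observable $O$,
\[
|\E[F_\oplus\tr(O\rho)]|\le\Big(\frac{20\cdot2^q}{T}\Big)^{T/2}\sqrt{\tr(\sigma O^2)} .
\]
\end{lemma}

\begin{proof}
Stationarity gives $\E\Phi_u(\sigma)=\sigma$. Almost every $\Phi_u$ therefore preserves the support of $\sigma$, and $\rho$ is almost surely supported there. Compressing $O$ to that support does not increase $\tr(\sigma O^2)$. We may thus assume that $\sigma$ is invertible, on a space of dimension at most $2^q$.

Give operators the inner product $\langle Y',Y\rangle=\tr(\sigma Y'^\dagger Y)$, and put $\mathcal B_t=\E[\varepsilon_t(u)\Phi_u^\dagger]$. By independence, the correlation equals $\langle I,\mathcal B_T\cdots\mathcal B_1O\rangle$. Since $I$ has norm one, the arithmetic--geometric mean inequality reduces the lemma to
\begin{equation}\label{eq:level1}
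\sum_{t=1}^T\|\mathcal B_t\|^2\le20\cdot2^q .
\end{equation}
To prove this, we build a message that carries little information about $u$, yet is correlated with $\varepsilon_t(u)$ whenever $\|\mathcal B_t\|$ is large.

\emph{The message.} Choose measurable Kraus operators $K_i$ for $\Phi_u$, and let $J_i=\sigma^{-1/2}K_i\sigma^{1/2}$. With independent standard complex Gaussians $\zeta_i$, put $K=\sum\zeta_iK_i$ and $J=\sum\zeta_iJ_i$. Trace preservation and stationarity give
\begin{equation}\label{eq:kraus}
\sum_iK_i^\dagger K_i=I,\qquad \E\sum_iJ_iJ_i^\dagger=I .
\end{equation}
Let $G$ and $G'$ be independent matrices of independent standard complex Gaussians. The message is $\mathsf m=(K+G,\,J+G')$. Comparing its conditional law with that of $(G,G')$ bounds the mutual information, in nats, by
\begin{equation}\label{eq:info}
\mathcal I(u;\mathsf m)\le\E(\|K\|_2^2+\|J\|_2^2)\le2\cdot2^q .
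\end{equation}
Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\emph{A statistic for each digit.} Fix $t$. Choose unit vectors $Y,Y'$ with $\langle Y',\mathcal B_tY\rangle=\|\mathcal B_t\|$. The matrices $x=\sigma^{1/2}Y'^\dagger$ and $y=Y\sigma^{1/2}$ have Hilbert--Schmidt norm one. Define
\[
Q_t=\tr[x(K+G)^\dagger y(J+G')].
\]
This is a function of $\mathsf m$, and
\[
\E[Q_t\mid u]=\sum_i\tr(xK_i^\dagger yJ_i)=\langle Y',\Phi_u^\dagger Y\rangle .
\]
Hence $\E[\varepsilon_tQ_t]=\|\mathcal B_t\|$.

Expanding $Q_t$ in $G$ and $G'$ gives four mutually orthogonal terms. The term containing both has second moment $1$. By \eqref{eq:kraus}, the terms containing just one have second moments
\begin{align*}
\E\|yJx\|_2^2&\le\E\|yJ\|_2^2=1,\\
\E\|xK^\dagger y\|_2^2&\le\E\|xK^\dagger\|_2^2=1 .
\end{align*}
The last term is $\sum_{ij}\bar\zeta_i\zeta_j\Gamma_{ij}$, where $\Gamma_{ij}=\tr(xK_i^\dagger yJ_j)$. Given $u$, its second moment is $|\tr\Gamma|^2+\|\Gamma\|_2^2$. Now $|\Gamma_{ij}|\le\|xK_i^\dagger\|_2\|yJ_j\|_2$ and $\sum_i\|xK_i^\dagger\|_2^2=1$. So each of the two summands is at most $\sum_j\|yJ_j\|_2^2$, which has mean $1$. In total, $\E|Q_t|^2\le5$.

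\emph{Counting information.} Cauchy--Schwarz and Pinsker's inequality now give
\[
\|\mathcal B_t\|^2\le5\,\E\big[\E[\varepsilon_t\mid\mathsf m]^2\big]\le10\,\mathcal I(\varepsilon_t;\mathsf m).
\]
The digits are independent, so $\sum_t\mathcal I(\varepsilon_t;\mathsf m)\le\mathcal I(u;\mathsf m)$. Together with \eqref{eq:info}, this proves \eqref{eq:level1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shots}]
(a) Draw the angle functions of $S$ clocked layers independently from $|\nu|/\|\nu\|$. Weight each outcome $X$ by $\pm\|\nu\|/S$, with the sign of $\nu$ at the drawn point, and add $c_0$. By \eqref{eq:clock}, for each input history this estimate is unbiased over the draws and shots, with variance at most $(T+1)\|\nu\|^2/S$. Averaging over inputs shows that some fixed choice of layers meets the bound. Equation \eqref{eq:clock} also gives $\Var(X\mid u)\ge T$ and $\Var X\le T+1$, which bounds the noise fraction.

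(b) Let shot $s$ use the measurement $\{\Pi_a\}$, and put $O=\sum_a(\xi_s(a)-\E\xi_s)\Pi_a$. The operator Jensen inequality gives $\tr(\sigma O^2)\le\Var\xi_s$. By Lemma~\ref{lem:corr} and Cauchy--Schwarz,
\[
\Cov(F_\oplus,\hat y)^2\le2^{-T}S\sum_s\Var\xi_s .
\]
Conditional independence gives $\Var\hat y\ge\eta\sum_s\Var\xi_s$. A constant prediction has $R^2\le0$. For any other, $R^2\le\Cov(F_\oplus,\hat y)^2/\Var\hat y$, because $\Var F_\oplus=1$. The bound follows.
\end{proof}

For $R^2\ge1/2$ on the parity task, clocked layers need at most $2(T+1)$ shots. Layers with eight fewer qubits need at least $\eta2^{T-1}$, whatever their gates, depth or spectra.

\section{Conclusion}

Adding onion layers gives arbitrarily accurate prediction of every target up to a window of exactly $2(2^{2q-k}-1)$. Beyond that window, some targets require larger layers or a nonlinear readout, although typical targets stay within reach up to a window near $d^2/4$.

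With exact expectation values, unmeasured layers reach a given horizon with about half as many qubits as a classical Markov layer needs bits. For the class \eqref{eq:class} with shot noise, this saving disappears. There, one signal qubit and a classical clock are optimal in size up to an additive constant.

Theorems~\ref{thm:exact} and~\ref{thm:typical} do not bound the number of layers or the readout weights. The lower bounds also leave out feedback of exact expectation values, feedback between layers, and nonlinear classical reservoirs, all of which appear in the simulations of \cite{source}. Finding the horizons of those coupled and hybrid designs is a natural next step.

\end{document}
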